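\documentclass[12pt]{amsart}

\usepackage{amsmath,amssymb,amsthm,fullpage}

\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\SU}{SU}
\DeclareMathOperator{\M}{M}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\Log}{Log}
\DeclareMathOperator{\Reg}{Reg}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\Ad}{\mathbb{A}}
\newcommand{\N}{\mathrm{N}}

\newcommand{\cB}{\mathcal{B}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cX}{\mathcal{X}}

\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fA}{\mathfrak{A}}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\fB}{\mathfrak{B}}
\newcommand{\fc}{\mathfrak{c}}
\newcommand{\fm}{\mathfrak{m}}
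\newcommand{\fN}{\mathfrak{N}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\fq}{\mathfrak{q}}
\newcommand{\fS}{\mathfrak{S}}

\newcommand{\bs}{\backslash}
\newcommand{\eps}{\varepsilon}

\numberwithin{equation}{section}

\newtheorem{theorem}[equation]{Theorem}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{cor}[equation]{Corollary}
\newtheorem*{theorem*}{Theorem}

\theoremstyle{remark}
\newtheorem{remark}[equation]{Remark}

\theoremstyle{definition}
\newtheorem{alg}[equation]{Algorithm}

\begin{document}

\title[Hecke eigenvalues in square root time]{Computing Hecke eigenvalues of cusp forms on $\GL_2$ in square root time}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a probabilistic algorithm which computes the $\fm$th Hecke eigenvalue of a fixed cusp form on $\GL_2$ over an arbitrary number field in time $O(\N\fm^{1/2+\eps})$. The result is unconditional. It applies to Maass forms, where the best published exponent was $7/8$, and to the cuspidal cohomology of Bianchi groups and all other quaternionic congruence groups.
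\end{abstract}

\maketitle

How quickly can one compute a single Hecke eigenvalue of a fixed automorphic form? For classical holomorphic forms there is a very good answer. Schoof \cite{Schoof} counts the points on an elliptic curve modulo $p$ in time polynomial in $\log p$. Edixhoven, Couveignes and their collaborators \cite{EC} obtain the same complexity for the $p$th coefficient of an eigenform of level one, and Bruin \cite{Bruin} treats higher level under the Riemann hypothesis for number fields. These algorithms work with Galois representations on torsion points of Jacobians. A typical Maass form is not expected to have a Galois representation at all. For a general cohomological form over an imaginary quadratic field no geometric realization is known, and over a field with both real and complex places the Galois representation itself is conjectural.

For such forms the known algorithms are much slower. In the cohomological case one computes with modular symbols or with a fundamental domain, as in the work of Cremona \cite{Cremona} and Page \cite{Page}, and one applies the Hecke operator $T_\fp$ as a sum over $\N\fp+1$ cosets. The cost is at least linear in $\N\fp$. Maass forms over $\QQ$ can be computed to very high precision \cite{BSV}, and the Selberg trace formula has been used to tabulate them rigorously \cite{BS,SH}. For one large coefficient, the best published result that we know is due to Vishe \cite{Vishe}, who computes the $n$th Fourier coefficient of a cusp form on a lattice in $\SL_2(\RR)$ in deterministic time $O(n^{7/8+\eps})$. He suggests that his method should extend to number fields, but we know of no published algorithm with an exponent below $1$ for general cusp forms over any field other than $\QQ$.

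In this paper we obtain the exponent $1/2$ for every cuspidal representation of $\GL_2$ over every number field.

\begin{theorem*}
Let $F$ be a number field and let $\pi$ be a cuspidal automorphic representation of $\GL_2$ over $F$, normalized as in \S\ref{S:forms}, with $L(s,\pi)=\sum_\fm\lambda(\fm)\N\fm^{-s}$. Let $A,\eps>0$. There is a probabilistic algorithm which, given a nonzero ideal $\fm$, performs $O(\N\fm^{1/2+\eps})$ bit operations and, with probability at least $1-\N\fm^{-A}$, returns $\lambda(\fm)$ with an error of at most $\N\fm^{-A}$.
\end{theorem*}

There is no condition on the signature or class number of $F$, or on the level or archimedean type of $\pi$, and no unproved hypothesis is used. Taking $F=\QQ$, we can compute the $n$th coefficient of a Maass newform in time $O(n^{1/2+\eps})$. For eigenclasses in the cohomology of quaternionic groups we obtain the eigenvalues exactly (Corollary \ref{C:exact}).

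The closest earlier method is that of Charles \cite{Charles}, who computes Ramanujan's $\tau(n)$ in probabilistic time $O(n^{1/2+\eps})$ under the generalized Riemann hypothesis. He evaluates the $O(\sqrt n)$ class numbers in the Eichler--Selberg trace formula by a subexponential algorithm. That formula concerns a finite-dimensional space. In general no such formula is available: a test function which detects $\pi$ also detects infinitely many other cusp forms and the continuous spectrum.

We deal with this by power iteration. Starting from a theorem of Beuzart-Plessis, Liu, Zhang and Zhu \cite{BLZZ}, we find one compactly supported test function whose convolution powers suppress everything except $\pi$ much faster than their supports grow. When such a power is composed with a large Hecke operator, the product formula removes all conjugacy classes but the elliptic ones. This gives a simple trace formula in the sense of Deligne and Kazhdan \cite{DKV}, which is only approximate but needs no local condition on $\pi$. The unknown archimedean constants cancel in a quotient of two such formulas. Finally, we avoid the Riemann hypothesis by proving that the class number computation succeeds under a condition on small primes which can be checked directly, and which fails for very few fields.

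In \S\ref{S:forms} we fix notation and state our results precisely. In \S\ref{S:trace} we prove the approximate trace formula. Its geometric side is evaluated in the next two sections: \S\ref{S:orbital} treats the orbital integrals and \S\ref{S:class} the class numbers and regulators. In \S\ref{S:algorithm} we assemble the algorithm and comment on its limitations.

\section{Automorphic forms and Hecke operators}\label{S:forms}

For the background in this section we refer to Jacquet and Langlands \cite{JL}. Let $F$ be a number field of degree $d$, with ring of integers $\ZZ_F$ and ad\`ele ring $\Ad=F_\infty\times\Ad_f$. We write $|\cdot|_v$ for the normalized absolute values, which satisfy the product formula. Let $G=\GL_2$, let $A^+\cong\RR_{>0}$ be the group of positive real scalars embedded diagonally in $G(F_\infty)$, and put
\[ \cX=G(F)A^+\bs G(\Ad). \]
This space has finite volume. Let $\rho$ be the right regular representation on $L^2(\cX)$.

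We fix once and for all a cuspidal automorphic representation $\pi$ of $G(\Ad)$ whose central character $\omega$ is trivial on $A^+$. This is the usual normalization, and it is achieved by twisting by a power of $|\det|$. By multiplicity one, $\pi$ acts on a unique closed subspace $L^2_\pi\subset L^2(\cX)$. Let $\fN$ be the conductor of $\pi$ and put
\[ U=\prod_{v\nmid\infty}U_v=\Bigl\{ g\in G(\widehat{\ZZ}_F) : g\equiv\begin{pmatrix}*&*\\0&1\end{pmatrix} \bmod \fN\Bigr\}. \]
We give each $U_v$ volume $1$. On $G(F_\infty)$ we use $|\N\det g|^{-2}$ times Lebesgue measure, and on $A^+$ we use $d^\times a=da/a$.

For a prime $\fp$ with uniformizer $\varpi$, let $T_\fp$ be the characteristic function of $U\diag(\varpi,1)U$. For a squarefree ideal $\fb$, let $T_\fb$ be the convolution of the $T_\fp$ with $\fp\mid\fb$. The $U$-fixed vectors in the finite part of $\pi$ form a line \cite{Casselman}, and $T_\fb$ acts on this line by the scalar
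\begin{equation}\label{E:ab}
a(\fb)=\N\fb^{1/2}\lambda(\fb).
\end{equation}
We have $\|T_\fp\|_1\le\N\fp+1$, and so $|a(\fp)|\le\N\fp+1$.

We will prove the following statement, in which the precision is independent of the size of the prime.

\begin{theorem}\label{T:main}
Let $A,\eps>0$. There is a probabilistic algorithm, depending on $F,\pi,A,\eps$, which takes as input an integer $P$ and a prime $\fp$ with $\N\fp\le P$, performs $O(\N\fp^{1/2}P^\eps)$ bit operations, and with probability at least $1-P^{-A}$ returns an element of $\QQ(i)$ within $P^{-A}$ of $\lambda(\fp)$.
\end{theorem}

The algorithm is a finite program. It uses no oracle for the Laplace eigenvalues of $\pi$ or for any of its coefficients.

Now let $B$ be a quaternion algebra over $F$, possibly split, and let $Y$ be the locally symmetric space attached to $B^\times$ and a compact open subgroup of $(B\otimes\Ad_f)^\times$. Examples are Shimura curves, Bianchi orbifolds, and all other congruence arithmetic hyperbolic $3$-orbifolds. Call a system of Hecke eigenvalues $(a_\fp)_\fp$ in $H^*(Y,\CC)$ \emph{cuspidal} if it belongs to an infinite-dimensional cuspidal representation of $(B\otimes\Ad)^\times$ which contributes to this cohomology. Here $\fp$ runs over the primes away from the discriminant and the level. The Jacquet--Langlands correspondence identifies such a system with the system \eqref{E:ab} of some $\pi$. Greenberg and Voight \cite{GV} use this identification to compute Hilbert modular forms on the quaternionic side. We use it in the opposite direction.

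\begin{cor}\label{C:exact}
Fix a cuspidal system $(a_\fp)_\fp$ in $H^*(Y,\CC)$ and $A,\eps>0$. There is a probabilistic algorithm which, given $\fp$, performs $O(\N\fp^{1/2+\eps})$ bit operations and returns the algebraic integer $a_\fp$ exactly, with probability at least $1-\N\fp^{-A}$.
\end{cor}

We use the following standard algorithms without further comment. An integer $m$ can be factored in expected time $m^{o(1)}$ \cite{Dixon}. In a number field, the ring of integers can be computed in polynomial time from an order and the factorization of its discriminant; ideal arithmetic, prime decomposition, factorization of polynomials, Hermite normal forms and lattice reduction all take expected polynomial time \cite{Lenstra}. By restarting, we can give each of these algorithms a fixed time bound, and a probability of failure below any fixed power of $1/P$, at the cost of a factor $O(\log P)$.

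\section{An approximate trace formula}\label{S:trace}

In this section we construct our test functions and compare the two sides of the trace formula for them.

For $g\in\M_2(F_v)$, let $\|g\|_v$ be the largest absolute value of an entry if $v$ is finite, the operator norm if $v$ is real, and the square of the operator norm if $v$ is complex. This function is submultiplicative and bi-invariant under the standard maximal compact subgroup, and it bounds $|z|_v$ for every entry or eigenvalue $z$ of $g$. For invertible $g$ we have $\|g^{-1}\|_v=\|g\|_v/|\det g|_v$.

\subsection*{Isolating $\pi$}

A \emph{Schwartz function} on $G(F_\infty)$ is a smooth function which remains bounded after applying any algebraic differential operator. In particular, it decays faster than every power of $\max_{v\mid\infty}\|g^{\pm1}\|_v$. A bi-$U$-invariant Schwartz function on $G(\Ad)$ is a finite sum of products of such a function with the characteristic function of a double coset of $U$. These functions form an algebra under convolution, stable under $f^*(g)=\overline{f(g^{-1})}$.

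\begin{theorem}[{\cite[Theorem 1.1]{BLZZ}}]\label{T:BLZZ}
For every bi-$U$-invariant Schwartz function $f_0$ on $G(\Ad)$ there is another, $f_1$, such that $\pi(f_1)=\pi(f_0)$ and $\rho(f_1)$ maps the subspace of $L^2(\cX)$ with central character $\omega$ into $L^2_\pi$.
\end{theorem}

The theorem in \cite{BLZZ}, which builds on an idea of Lindenstrauss and Venkatesh \cite{LV}, is stated for reductive groups. It assumes that $\pi$ is not almost everywhere a constituent of a representation induced from a cuspidal representation of a proper Levi subgroup, which holds here by \cite[Theorem 4.4]{JS}. Its target is the sum of the cuspidal representations which agree with $\pi$ almost everywhere, which is $L^2_\pi$ by strong multiplicity one.

Choose $f_0$ with $\pi(f_0)\neq0$. The group $F^\times A^+\bs\Ad^\times$ is compact, so the projection of $L^2(\cX)$ to the subspace with central character $\omega$ is given by a compactly supported measure on the center. Let $f_2$ be the convolution of $f_1$ with this measure. Then $\rho(f_2*f_2^*)$ is nonzero and self-adjoint with image in $L^2_\pi$, so it vanishes on $(L^2_\pi)^\perp$. Let $\phi_0$ be the positive multiple of $f_2*f_2^*$ for which $\rho(\phi_0)$ has norm $2$.

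Fix a finite set $S$ of places of $F$, consisting of all places above some set of places of $\QQ$, which contains the infinite places and the divisors of $2\fN$, and outside which $\phi_0$ is the characteristic function of $\prod_{v\notin S}U_v$. We regard functions on $G(F_S)=\prod_{v\in S}G(F_v)$ as functions on $G(\Ad)$ by multiplying by this characteristic function. For $R\ge1$ put
\[ \Omega(R)=\{g\in G(F_S) : \|g_v\|_v\le R\text{ and }\|g_v^{-1}\|_v\le R\text{ for all }v\in S\}. \]
Then $\Omega(R)\Omega(R')\subset\Omega(RR')$, and the volume of $\Omega(R)$ grows polynomially in $R$.

We call a function on $G(F_S)$ \emph{elementary} if it is a finite sum of products of the characteristic function of a double coset of $U$ with a function in $C_c^\infty(G(F_\infty))$ which can be evaluated in time polynomial in the number of digits required.

\begin{prop}\label{P:isolate}
For every $M>0$ there exist an integer $R\ge2$ and an elementary function $\phi=\phi^*$ with the following properties.
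\begin{enumerate}
\item The functions $\phi$ and $T_\fp*\phi$, for the primes $\fp\in S$, are supported in $\Omega(R)$.
\item The operator $\rho(\phi)$ has norm at least $1$ on $L^2_\pi$ and at most $R^{-M}$ on $(L^2_\pi)^\perp$.
\end{enumerate}
\end{prop}

\begin{proof}
Since $\phi_0$ is a Schwartz function, the integral of $|\phi_0|$ outside $\Omega(R)$ is less than $R^{-M}/2$ for all large $R$. Linear combinations over $\QQ(i)$ of rational translates and dilates of a standard bump function are dense in $L^1$ of an open subset of Euclidean space. Hence there is an elementary $\psi$ supported in $\Omega(R)$, involving only the double cosets which occur in $\phi_0$, with $\|\psi-\phi_0\|_1\le R^{-M}$. Put $\phi=(\psi+\psi^*)/2$. Then $\|\rho(\phi)-\rho(\phi_0)\|\le R^{-M}$, which gives (2). The double cosets involved do not depend on $R$, so (1) holds when $R$ is large.
\end{proof}

It is important for what follows that $S$ does not depend on $M$.

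\subsection*{The spectral side}

Fix $M$, $R$ and $\phi$ as in Proposition \ref{P:isolate}. Let $k\ge4$ be an even integer and put
\[ Z=R^k,\qquad Z_1=Z^{2\#S}. \]
Let $\fb$ be a prime or a product of two distinct primes, and let $\fa$ be the product of its prime factors outside $S$. We say that $\fb$ is \emph{admissible} if either $\fa$ is a prime of norm greater than $Z_1$, or $\fa$ is a product of two primes, one of whose norms exceeds $Z_1$ times the other. For admissible $\fb$ we define
\begin{equation}\label{E:f}
f=\phi^{*(k-1)}*T_\fb*\phi .
\end{equation}
Outside $S$ this function is $T_\fa$. Its component at $S$ is $f_S=\phi^{*(k-1)}*\phi'$, where $\phi'$ is one of the functions in Proposition \ref{P:isolate}(1). Thus $f_S$ is supported in $\Omega(Z)$. The kernel of $\rho(f)$ is
\[ K_f(x,y)=\sum_{\gamma\in G(F)}\int_{A^+}f(ax^{-1}\gamma y)\,d^\times a. \]

For $x\in G(\Ad)$ with Iwasawa decomposition $x=n\diag(y_1,y_2)\kappa$, put $H(x)=|y_1/y_2|_{\Ad}$. We represent the points of $\cX$ by elements of a fixed Siegel set $\fS$.

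\begin{lemma}\label{L:elliptic}
Let $\fb$ be admissible and suppose that $f(ax^{-1}\gamma x)\ne0$, with $a\in A^+$ and $\gamma\in G(F)$. Then the characteristic polynomial of $\gamma$ is irreducible over $F$, and $H(x)^2\le Z_1\N\fa$.
\end{lemma}

\begin{proof}
Put $g=ax^{-1}\gamma x$. Suppose that the eigenvalues of $\gamma$ lie in $F$, and let $u$ be their ratio. If $v\in S$, then $Z^{-2}\le|u|_v\le Z^2$. If $v\mid\fa$, then the eigenvalues are integral at $v$ and their product has valuation $1$, so $|u|_v=\N v^{\pm1}$. At every other place $|u|_v=1$. By the product formula, $\prod_{v\mid\fa}\N v^{\pm1}$ lies between $Z_1^{-1}$ and $Z_1$ for some choice of signs. This contradicts admissibility.

In particular the lower left entry $c$ of $\gamma$ is nonzero. The lower left entry of $\kappa g\kappa^{-1}$ is $acy_1/y_2$, so $|a|_{\Ad}H(x)\le\prod_v\|g_v\|_v$. As $|\det g|_{\Ad}=|a|_{\Ad}^2$, we obtain
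\[ H(x)^2\le\prod_v\|g_v\|_v\|g_v^{-1}\|_v\le Z_1\N\fa. \qedhere \]
\end{proof}

Therefore $K_f(x,x)$ has compact support on $\cX$, as does $K_{|f|}(x,x)$, and we may define
\[ J(\fb)=\int_\cX K_f(x,x)\,dx. \]

\begin{prop}\label{P:spectral}
Put $\Theta=\tr\pi(\phi)^k$. Then $\Theta\ge1$. If $\fb$ is admissible, $\N\fb\le P^2$ and $Z_1\le P$, then
\[ J(\fb)=\Theta\bigl(a(\fb)+O(P^4Z^{-M})\bigr), \]
where the implied constant is independent of $k$, $\fb$ and $P$.
\end{prop}

\begin{proof}
Let $e_x=K_\phi(\cdot,x)\in L^2(\cX)$. Since $\phi=\phi^*$, we have $(\rho(\phi)u)(x)=\langle u,e_x\rangle$ for $u\in L^2(\cX)$. Write $e_x=e_x'+e_x''$ with $e'_x\in L^2_\pi$ and $e''_x\perp L^2_\pi$. For $x\in\fS$ we have
\begin{equation}\label{E:basic}
\|e_x''\|^2\le\|e_x\|^2\ll H(x),\qquad \|e'_x\|\ll_j H(x)^{-j}\quad\text{for all }j.
\end{equation}
The first bound holds because the sum defining $K_\phi(y,x)$ has $O(H(x))$ nonzero terms, while $\|e_x\|_1\le\|\phi\|_1$. The second is the standard estimate $|(\rho(\phi)u)(x)|\ll_j H(x)^{-j}\|u\|$ for cuspidal $u$; see \cite[\S I.2]{MW}. It shows that $\pi(\phi)$ is a Hilbert--Schmidt operator. This operator is self-adjoint and $k$ is even, so $\Theta\ge\|\pi(\phi)\|^k\ge1$.

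Put $\Phi=\rho(\phi)^{k-2}\rho(T_\fb)$, so that $\rho(f)=\rho(\phi)\Phi\rho(\phi)$. The operator $\Phi$ preserves $L^2_\pi$ and its complement, and hence
\[ K_f(x,x)=\langle\Phi e_x,e_x\rangle=\langle\Phi e'_x,e'_x\rangle+\langle\Phi e''_x,e''_x\rangle . \]
Since $\|T_\fb\|_1\le4P^2$, the norm of $\Phi$ is at most $4P^2\Theta$ on $L^2_\pi$ and at most $4P^2R^{2M}Z^{-M}$ on the complement.

By Lemma \ref{L:elliptic}, we may restrict the integral defining $J(\fb)$ to $H(x)\le P^2$. By \eqref{E:basic}, the second term then contributes $O(P^4Z^{-M})$. Extending the integral of the first term to all of $\cX$ introduces an error $O(\Theta P^{2-4M})$, by \eqref{E:basic} with $j=M$. This error is acceptable because $Z\le P$. The extended integral is $\tr\pi(f)$. Finally, the image of $\pi(\phi)$ consists of $U$-fixed vectors, so $\pi(f)=a(\fb)\pi(\phi)^k$.
\end{proof}

\subsection*{The geometric side}

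We write the elliptic terms using measures on the fibers of the characteristic polynomial, as in Frenkel, Langlands and Ng\^o \cite{FLN}. Call $(t,\delta)\in F\times F^\times$ a \emph{pair} for $\fb$ if $D=t^2-4\delta$ is not a square in $F$, and $\ord_vt\ge0$ and $\ord_v\delta=\ord_v\fa$ for all $v\notin S$. Let $\chi=\chi_D$ be the quadratic character of $E=F(\sqrt D)$, with $\chi(v)=0$ if $v$ ramifies. The matrices with trace $t$ and determinant $\delta$ form the smooth quadric
\[ V=V_{t,\delta}=\Bigl\{\frac t2+\begin{pmatrix}x&y\\z&-x\end{pmatrix} : x^2+yz=\frac D4\Bigr\}. \]
The form $\nu=dx\wedge dy/y$, the quotient of $dx\wedge dy\wedge dz$ by $d(x^2+yz)$, is regular, nowhere zero and invariant under conjugation. It defines a measure $|\nu|_v$ on $V(F_v)$, where for finite $v$ we give the ring of integers of $F_v$ volume $1$. For $v\notin S$ let $\mu_v$ be the volume of the set of integral matrices in $V(F_v)$. Put
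\begin{gather*}
\mu_S=\int_{A^+}\int_{V(F_S)}f_S(ag)\,|\nu|_S\,d^\times a,\\
I(t,\delta)=\mu_S\prod_{v\in S,\ v\nmid\infty}\Bigl(1-\frac{\chi(v)}{\N v}\Bigr)\prod_{v\notin S}\frac{1-\chi(v)\N v^{-1}}{1-\N v^{-2}}\,\mu_v .
\end{gather*}

Let $v\notin S$, with uniformizer $\varpi$ and norm $q$. Since $v$ is odd, a matrix in $V(F_v)$ is integral exactly when $(x,y,z)$ is, so $\mu_v=\mu_v(D)$ depends only on $D$. By Hensel's lemma, the primitive vectors $(x,y,z)$ contribute $q^{-2}$ times the number of nonzero solutions modulo $\varpi$. Multiplication by $\varpi$ scales $|\nu|_v$ by $q^{-1}$. Hence
\begin{equation}\label{E:local}
\mu_v(D)=\begin{cases}1+\chi(v)q^{-1},&\ord_vD=0,\\ 1-q^{-2},&\ord_vD=1,\\ 1-q^{-2}+q^{-1}\mu_v(D/\varpi^2),&\ord_vD\ge2.\end{cases}
\end{equation}
In particular, the factor of $I(t,\delta)$ at $v$ is $1$ when $\ord_vD\le1$.

\begin{prop}\label{P:geometric}
There is a constant $c_0>0$, depending only on $F$, $\fN$ and $S$, such that for all admissible $\fb$,
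\[ J(\fb)=c_0\sum_{(t,\delta)}L(1,\chi_D)\,I(t,\delta), \]
where the sum is over the pairs for $\fb$.
\end{prop}

\begin{proof}
By Lemma \ref{L:elliptic}, the integral $J(\fb)$ converges absolutely, and the conjugacy classes which contribute to it correspond to pairs. Let $\gamma\in V_{t,\delta}(F)$ and let $T=\operatorname{Res}_{E/F}\mathbb{G}_m$ be its centralizer. Unfolding, the class of $\gamma$ contributes
\[ \vol\bigl(T(F)A^+\bs T(\Ad)\bigr)\int_{T(\Ad)\bs G(\Ad)}\int_{A^+}f(ax^{-1}\gamma x)\,d^\times a\,dx. \]
The map $x\mapsto x^{-1}\gamma x$ identifies $T\bs G$ with $V$ and $T(\Ad)\bs G(\Ad)$ with $V(\Ad)$.

Fix an invariant volume form $\nu_G$ on $G$ over $F$, and choose one on $T$ over $F$ so that $\nu_G/\nu_T=\nu$. Up to a fixed constant, our measure on $G(\Ad)$ is the product of the $|\nu_G|_v$, with convergence factors $\zeta_{F,v}(1)$ at the finite places. On $T(\Ad)$ we take the product of the $|\nu_T|_v$, with factors $\zeta_{F,v}(1)L_v(1,\chi)$ at the finite places. By the product formula this measure does not depend on the scaling of $\nu_T$. By Tate's volume computation \cite{Tate}, the volume above is a constant depending only on $F$ times the residue of $\zeta_E$ at $1$, hence such a constant times $L(1,\chi)$.

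The quotient measure is the product of the $|\nu|_v$, with factors $1-\chi(v)/\N v$ at the finite places. For $v\notin S$, the restriction of $f_v$ to $V(F_v)$ is the characteristic function of the integral matrices. The integral is therefore a fixed constant times $I(t,\delta)\prod_{v\notin S}(1-\N v^{-2})$.
\end{proof}

\section{Computing orbital integrals}\label{S:orbital}

In this section we list the pairs which contribute to $J(\fb)$ and compute the numbers $I(t,\delta)$.

The following conventions hold for the rest of the paper. We fix a small $\eta>0$, assume that $P$ is large, and let $k$ be the largest even integer with $R^k\le P^\eta$. Thus
\[ R^{-2}P^\eta<Z\le P^\eta. \]
In the notation $Z^{O(1)}$, \emph{the exponent depends only on $F$ and $S$}. The letter $C$ denotes constants which may also depend on $\eta$ and $\phi$. Quantities of size $(\log P)^C$ or $P^{o(1)}$ are at most $Z$ for large $P$, so they are absorbed in $Z^{O(1)}$. To compute a number \emph{accurately} is to compute it within $P^{-A'}$, and \emph{with high probability} means with probability at least $1-P^{-A'}$, where $A'$ is an arbitrary fixed number. The exponents in $Z^{O(1)}$ never depend on $A'$. We consider only admissible $\fb$ with $\N\fa\le PZ^{O(1)}$.

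\begin{lemma}\label{L:lattice}
Let $E$ be a number field of degree $n$ and discriminant $d_E$, and let $\fA$ be a fractional ideal. Let $x_w$, for $w\mid\infty$, be real numbers with $\prod_we^{x_w}=X\,\N\fA$, where $X/|d_E|^{n/2}$ is sufficiently large in terms of $n$. Then the set
\[ \{\alpha\in\fA : \alpha\ne0\text{ and }|\alpha|_w\le e^{x_w}\text{ for all }w\mid\infty\} \]
has $\asymp_n X|d_E|^{-1/2}$ elements. It is contained in a parallelepiped $\{\sum_i m_i\beta_i : m_i\in\ZZ,\ |m_i|\le M_i\}$ with $O_n(X|d_E|^{-1/2})$ elements, where the basis $\beta_i$ of $\fA$ and the bounds $M_i$ can be computed from $\fA$ and the integers $\lfloor x_w\rfloor$, in time polynomial in the size of $E$ and $\fA$ and in $\max_w|x_w|$.
\end{lemma}

\begin{proof}
Rescale the coordinates of $E\otimes\RR$ so that the region becomes $X^{1/n}$ times a product of unit intervals and discs. The ideal $\fA$ becomes a lattice of covolume $\asymp|d_E|^{1/2}$. Its nonzero vectors have length $\gg1$, because $|\N\alpha|\ge\N\fA$ for nonzero $\alpha\in\fA$. The lengths $\ell_i$ of a reduced basis satisfy $\prod_i\ell_i\asymp|d_E|^{1/2}$, so each is $O(|d_E|^{1/2})$, which is small compared with $X^{1/n}$. This gives the count. A vector of length $O(X^{1/n})$ has $i$th coordinate $O(X^{1/n}/\ell_i)$ in this basis, which gives the parallelepiped. Replacing $x_w$ by $\lfloor x_w\rfloor$ changes lengths by bounded factors.
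\end{proof}

\begin{lemma}\label{L:list}
In time $\N\fa^{1/2}Z^{O(1)}$ one can compute a positive integer $m\le Z^{O(1)}$ and a list of $\N\fa^{1/2}Z^{O(1)}$ pairs which contains every pair with $I(t,\delta)\ne0$. For each pair in the list, $mt$ and $m^2\delta$ are integral, and the conjugates of $m^2D$ have absolute value at most $\N\fa^{1/d}Z^{O(1)}$.
\end{lemma}

\begin{proof}
Suppose that $ag\in\Omega(Z)$ for some $a\in A^+$ and $g\in V(F_S)$. At the finite places $v\in S$ we have $|t|_v\le Z$ and $Z^{-2}\le|\delta|_v\le Z^2$. Let $m$ be the product, over the rational primes $\ell$ below $S$, of the least power of $\ell$ which is at least $Z$. Then $mt\in\ZZ_F$ and $m^2\delta\in\fa$, and $|\N\delta|$ is within a factor $Z^{O(1)}$ of $\N\fa$.

At the infinite places we have $Z^{-2}\le|a^2\delta|_v\le Z^2$ and $|at|_v\le4Z$. Multiplying the first inequalities, we see that
\begin{equation}\label{E:arange}
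\text{$a$ is within a factor $Z^{O(1)}$ of $\N\fa^{-1/(2d)}$.}
\end{equation}
So the conjugates of $m^2\delta$ are at most $\N\fa^{1/d}Z^{O(1)}$ in absolute value, and those of $mt$ are at most $\N\fa^{1/(2d)}Z^{O(1)}$. By Lemma \ref{L:lattice} for the field $F$, we can list the $Z^{O(1)}$ possible $\delta$ and the $\N\fa^{1/2}Z^{O(1)}$ possible $t$. We discard those $(t,\delta)$ which are not pairs.
\end{proof}

The relative discriminant of $E=F(\sqrt D)$ divides $m^2D$. If $\eta$ is small in terms of $F$ and $S$, as we assume, it follows that
\begin{equation}\label{E:disc}
|d_E|\le\N\fa\,Z^{O(1)}\le P^2.
\end{equation}
Also, since $m^2D$ is a nonzero algebraic integer, every conjugate of $D$ has absolute value at least $P^{-C}$.

\begin{lemma}\label{L:convolution}
Extend $f_S$ by zero to $\M_2(F_S)$. Its partial derivatives of order $N$ in the archimedean matrix entries are $O_N(P^CZ^N)$, with $C$ independent of $N$. Its value at any point can be computed accurately in time $Z^{O(1)}$.
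\end{lemma}

\begin{proof}
Put $\phi_j=\phi^{*j}$, so that
\begin{equation}\label{E:conv}
\phi_{j+1}(g)=\int\phi_j(h)\,\phi(h^{-1}g)\,dh .
\end{equation}
The same formula with $j=k-1$, and with $\phi'$ as the second factor, gives $f_S$. As $k\le\log_2P$, we have $\|\phi_j\|_1\le\|\phi\|_1^k\le P^C$. The entries of $h^{-1}$ are at most $Z$ on the support of $\phi_j$. Differentiating \eqref{E:conv} in $g$ proves the derivative bound for $f_S$ and for all the $\phi_j$.

For $g\in\Omega(Z)$, the integral \eqref{E:conv} is a sum, over $Z^{O(1)}$ cosets at the finite places, of integrals over $\M_2(F_\infty)\cong\RR^{4d}$. Each integrand, including the Haar density, is smooth and supported in a cube of side $2Z$. Its derivatives of order $N$ in $h$ are $O_N(P^CZ^{cN})$, where the integer $c$ depends only on $F$. Replace the integral by the Riemann sum over the grid $Z^{-c-1}\ZZ^{4d}$. By Poisson summation the error is $O_N(P^CZ^{-N})$ for every $N>4d$.

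We use this rule to tabulate $\phi_2,\dots,\phi_{k-1}$ in turn at the $Z^{O(1)}$ grid points and cosets in $\Omega(Z)$, and then to evaluate $f_S$. In each step the error already present is multiplied by at most the Riemann sum for $\int|\phi(h^{-1}g)|\,dh$. Applying the estimate above to a fixed smooth, compactly supported majorant of $|\phi|$ shows that this sum is bounded by a constant depending only on $\phi$. After $k$ steps the errors have grown by a factor at most $P^C$. So the total error is $O_N(P^CZ^{-N})$, with $C$ independent of $N$, which is smaller than any fixed power of $1/P$. For the same reason it is enough to carry $O(\log P)$ digits.
\end{proof}

\begin{prop}\label{P:orbital}
For each pair in the list of Lemma \ref{L:list} we have $|I(t,\delta)|\le P^C$, and $I(t,\delta)$ can be computed accurately, with high probability, in time $Z^{O(1)}$.
\end{prop}

\begin{proof}
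Factor $m^2D$. By \eqref{E:local}, the ratio $I(t,\delta)/\mu_S$ is an explicit product of $O(\log P)$ bounded rational factors. It remains to treat $\mu_S$.

Let $v\in S$ be finite, with uniformizer $\varpi$ and norm $q$. The function $f_S$ is right $U_v$-invariant, and $g+g'=g(1+g^{-1}g')$. It is therefore unchanged when we add to $g_v$ a matrix $g'$ with $\|g'\|_v\le(qZ\,\N\fN)^{-1}$. So the integral over $V(F_v)$ is a sum over $Z^{O(1)}$ additive cosets, each weighted by the volume of its intersection with $V(F_v)$.

To compute this volume, write $(x,y,z)=\varpi^j\xi$ with $\xi$ primitive. We have $q^{-j}\le Z^{O(1)}$ and $2j\le\ord_v(D/4)$, so there are $O(\log P)$ values of $j$. For each of them, membership in the coset is a condition on $\xi$ modulo $\varpi^b$, for some $b\geq 1$ with $q^b\le Z^{O(1)}$. The gradient of $x^2+yz$ at $\xi$ has valuation at most $\ord_v2$. Put $\ell=b+2\ord_v2+1$. By Hensel's lemma, the contribution of $j$ is $q^{-j-2\ell}$ times the number of primitive $\xi$ modulo $\varpi^\ell$ which satisfy this condition and at which $x^2+yz$ is congruent to $\varpi^{-2j}D/4$. We count these directly.

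At the infinite places, multiplication by $a$ maps $V_{t,\delta}(F_\infty)$ to $V_{at,a^2\delta}(F_\infty)$ and multiplies the measure by $a^d$. So we must integrate $a^{-d}f_S$ over the latter quadric, and over $\log a$ in the interval given by \eqref{E:arange}. Let $\Delta$ be the image of $a^2D/4$ in $F_v$, so that $P^{-C}\le|\Delta|\le Z^{O(1)}$. We parametrize the surface $x^2+yz=\Delta$ as follows.

If $v$ is real, put $y=u+w$ and $z=u-w$. The equation becomes $x^2+u^2=\Delta+w^2$, and $|\nu|_v=d\theta\,dw$, where $\theta$ is the argument of $x+iu$. For $\Delta>0$ we write
\[ x+iu=(\sqrt\Delta+iw)e^{i\theta'},\qquad |\nu|_v=d\theta'\,dw. \]
For $\Delta<0$ we write, with $r\ge0$,
\[ w=\pm|\Delta|^{1/2}\cosh r,\qquad x+iu=|\Delta|^{1/2}e^{i\theta}\sinh r,\qquad |\nu|_v=|\Delta|^{1/2}\sinh r\,dr\,d\theta. \]
In both cases we can restrict the parameters to intervals, independent of $a$, which cover the support and on which $|w|\le Z^{O(1)}$. The interval for $r$ has length $O(\log P)$.

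If $v$ is complex, we write
\[ \begin{pmatrix}x&y\\z&-x\end{pmatrix}=\kappa\begin{pmatrix}\sqrt\Delta&w\\0&-\sqrt\Delta\end{pmatrix}\kappa^{-1},\qquad \kappa\in\SU(2),\quad w\in\CC, \]
and use Euler angles for $\kappa$. By the Iwasawa decomposition, $|\nu|_v$ is a multiple of the image of $d\kappa\,dw$. Both measures are multiplied by $|\zeta|_v$ under scaling by $\zeta\in\CC^\times$, so the multiple does not depend on $\Delta$. We normalize $|\nu|_v$ so that it is $1$; this affects only $c_0$.

We are left with integrals over boxes of bounded dimension with sides at most $Z^{O(1)}$. The derivatives of order $N$ of these parametrizations are $O_N(Z^{O(1)})$. So by Lemma \ref{L:convolution}, those of the integrands are $O_N(P^CZ^{cN})$, with $c$ depending only on $F$ and $S$. The case $N=0$ gives $|\mu_S|\le P^C$. A composite Newton--Cotes rule of fixed order $N$ and mesh $Z^{-c-1}$ has $O_N(Z^{O(1)})$ nodes and error $O_N(P^CZ^{-N})$. We take $N$ large and evaluate $f_S$ at the nodes by Lemma \ref{L:convolution}.
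\end{proof}

\section{Computing class numbers and regulators}\label{S:class}

We turn to the values $L(1,\chi_D)$. By the analytic class number formula, it is enough to compute the product $h\Reg$ of the class number and regulator of $E$. Subexponential algorithms for this problem go back to Hafner and McCurley \cite{HM} and Buchmann \cite{Buchmann}; Schoof \cite{SchoofArakelov} recast them in terms of Arakelov class groups, and de Boer, Pellet-Mary and Wesolowski \cite{dBPW} gave a rigorous version for all number fields under the extended Riemann hypothesis. We follow their plan of sampling elements from randomly distorted ideals. We can afford a much larger factor base than they use, and this lets us remove the hypothesis.

Call a number field \emph{good} if it has at least $Z/(\log Z)^2$ prime ideals of norm at most $Z$. This can be tested in time $Z^{O(1)}$. Throughout this section, $E$ is a quadratic extension of $F$ with $|d_E|\le P^2$, given with its ring of integers by $(\log P)^C$ bits. We put $n=2d$ and write $\cL$ for any quantity of the form $(\log P)^C$.

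\subsection*{Good fields}

Fix an integer $u$, depending only on $n$ and $\eta$, with $Z^u\ge P^{n+1}$, and put $X=3Z^u$. Let $w_0,\dots,w_r$ be the infinite places of $E$. A \emph{divisor} is an element $\mathbf a=(\fA,x_1,\dots,x_r)$ of the product of the group of fractional ideals with $\RR^r$. We write this group additively and give it the product of counting measure and Lebesgue measure. Define $x_0$ by $\sum_{i=0}^rx_i=\log(X\,\N\fA)$, and put
\[ \cB(\mathbf a)=\{\alpha\in\fA : \alpha\neq0\text{ and }|\alpha|_{w_i}\le e^{x_i}\text{ for }0\le i\le r\}. \]
By Lemma \ref{L:lattice},
\begin{equation}\label{E:size}
\#\cB(\mathbf a)\asymp X|d_E|^{-1/2},
\end{equation}
and we can sample uniformly from $\cB(\mathbf a)$ by drawing from the parallelepiped until we land in it.

For $\alpha\in E^\times$ put $\Log\alpha=(\alpha\ZZ_E,\log|\alpha|_{w_1},\dots,\log|\alpha|_{w_r})$. Then $\cB(\mathbf a+\Log\alpha)=\alpha\cB(\mathbf a)$. The quotient $\cP$ of the group of divisors by $\Log E^\times$ is compact, of volume $h\Reg$. We will use the classical bounds $\Reg\gg_n1$ and $h\Reg\le|d_E|^{1/2}\cL$.

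For a finite set $\Sigma$ of primes of $E$, let $\cD=\ZZ^\Sigma\times\RR^r$ be the group of divisors whose ideal is supported on $\Sigma$. Let $Q(L)\subset\cD$ be the set of elements with all coordinates at most $L$ in absolute value, and let $\Lambda\subset\cD$ be the image of the $\Sigma$-units under $\Log$.

\begin{alg}\label{A:class}
Given a good field $E$, this algorithm approximates $h\Reg$.
\begin{enumerate}
\item Choose $Z$ integers independently and uniformly from $[1,X]$. Let $\Sigma$ consist of the primes of $E$ which divide one of them or have norm at most $Z$.
\item Repeat the following trial $Z^4$ times. Choose $\mathbf a\in Q(Z^5)$ uniformly, then choose $\alpha\in\cB(\mathbf a)$ uniformly, and keep $\alpha$ if it is a $\Sigma$-unit.
\item Return the covolume in $\cD$ of the group generated by $\Log\alpha$ for the elements $\alpha$ which were kept.
\end{enumerate}
\end{alg}

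\begin{prop}\label{P:class}
With high probability, Algorithm \ref{A:class} computes $h\Reg$ accurately in time $Z^{O(1)}$.
\end{prop}

\begin{proof}
We begin with a counting identity. We have $\alpha\in\cB(\mathbf a)$ if and only if $1\in\cB(\mathbf a-\Log\alpha)$. The divisors $\mathbf a'$ with $1\in\cB(\mathbf a')$ are those of the form
\begin{equation}\label{E:simplex}
(\fB^{-1},x_1,\dots,x_r),\qquad \fB\subset\ZZ_E,\quad x_i\ge0,\quad x_1+\dots+x_r\le\log(X/\N\fB).
\end{equation}
Let $w_E$ be the number of roots of unity in $E$. For any set $\cI$ of nonzero integral ideals, unfolding gives
\begin{equation}\label{E:unfold}
W(\cI):=\int_\cP\#\{\alpha\in\cB(\mathbf a) : \alpha\fA^{-1}\in\cI\}\,d\mathbf a=\frac{w_E}{r!}\sum_{\fB\in\cI,\ \N\fB\le X}\Bigl(\log\frac X{\N\fB}\Bigr)^r.
\end{equation}
Let $\cI_0$ be the set of products of $u$ primes of norm at most $Z$. These ideals have norm at most $X/3$. Since $E$ is good, there are at least $(Z/\log^2Z)^u/u!$ of them. So
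\begin{equation}\label{E:smooth}
W(\cI_0)\ge X/\cL.
\end{equation}

\emph{The set $\Sigma$ generates the class group.} If $\cI$ is the set of integral ideals in one class, then \eqref{E:size} shows that $W(\cI)\asymp X|d_E|^{-1/2}\Reg$, uniformly in the class. At least half of the classes lie outside a given proper subgroup of the class group. The ideals in these classes therefore have total weight $W\gg W(\cI_0)$. By \eqref{E:unfold} and \eqref{E:smooth}, at least $X/\cL$ of them have norm at most $X$.

An integer up to $X$ is the norm of at most $P^{o(1)}$ ideals. So each random integer in Step 1 has, with probability at least $Z^{-1/2}$, a prime factor in $E$ whose class is outside the given subgroup. A strictly increasing chain of subgroups has length $O(\log P)$. Hence $\Sigma$ generates the class group with high probability. We assume from now on that it does. Then $\cD/\Lambda=\cP$, and $\Lambda$ is a lattice of rank $e=\#\Sigma+r\le Z^2$ and covolume $h\Reg$.

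\emph{The lattice $\Lambda$ has short generators.} For $\mathbf a\in\cD$, let $s(\mathbf a)$ be the proportion of $\Sigma$-units in $\cB(\mathbf a)$. This function is $\Lambda$-periodic. Let $\theta$ be its mean value on $\cP$. By \eqref{E:size} and \eqref{E:smooth},
\[ \theta\gg\frac{W(\cI_0)\,|d_E|^{1/2}}{X\,h\Reg}\ge\frac1\cL . \]
If $s(\mathbf a)>0$, then $\mathbf a$ is congruent modulo $\Lambda$ to a divisor \eqref{E:simplex} in $\cD$, which lies in $Q(2\log X)$. So the image $\overline Q$ of $Q(2\log X)$ fills a proportion at least $\theta$ of $\cP$.

The set $\overline Q$ is symmetric, contains $0$ and generates $\cP$. If some element has word length $j$ with respect to $\overline Q$, then there are elements of lengths $0,3,\dots,3\lfloor j/3\rfloor$, and the translates of $\overline Q$ by these are disjoint. Thus $j\le3/\theta$. Since $6\theta^{-1}\log X\le Z$, we conclude that
\begin{equation}\label{E:cover}
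\cD=\Lambda+Q(Z).
\end{equation}
We can join $0$ to any element of $\Lambda$ by steps in $Q(1)$, and replace each intermediate point by a lattice point within distance $Z$. So $\Lambda$ is generated by $\Lambda\cap Q(3Z)$.

\emph{Step 2 finds generators.} Put $L=Z^5$. For a subset $\Lambda'\subset\Lambda$, let $p(\Lambda')$ be the probability that a trial keeps an element $\alpha$ with $\Log\alpha\in\Lambda'$. Then $p(\Lambda)$ is the mean of $s$ on $Q(L)$. By \eqref{E:cover}, $\Lambda$ has a fundamental domain inside $Q(Z)$, and those of its translates which lie inside $Q(L)$ cover $Q(L-2Z)$. As $eZ/L\le Z^{-2}$, we obtain $p(\Lambda)\ge\theta/2$.

Let $\mathbf b\in\Lambda\cap Q(3Z)$. Translating $\mathbf a$ by $\mathbf b$ translates the distribution of $\Log\alpha$ by $\mathbf b$. The symmetric difference of $Q(L)$ and its translate by $\mathbf b$ has relative volume $O(eZ/L)$. Therefore
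\[ p(\Lambda'+\mathbf b)=p(\Lambda')+O(Z^{-2}). \]
If $\Lambda'$ is a proper subgroup, we can choose $\mathbf b\notin\Lambda'$. Then $\Lambda'+\mathbf b$ is disjoint from $\Lambda'$, and so
\[ p(\Lambda\setminus\Lambda')\ge\tfrac12p(\Lambda)-O(Z^{-2})\ge\theta/5 . \]
A block of $Z$ trials thus produces a vector outside $\Lambda'$, except with probability at most $\exp(-\theta Z/5)$.

Apply this first with $\Lambda'$ the intersection of $\Lambda$ with the real span of the vectors found so far. After $e$ blocks these vectors have full rank. They lie in $Q(2L)$ by \eqref{E:simplex}, so by Hadamard's inequality they generate a subgroup of index $O((2L\sqrt e)^e)$. Next take $\Lambda'$ to be the subgroup generated so far. Each block at least halves the index, so $O(e\log Z)$ further blocks suffice. There are $Z^3$ blocks, so with high probability the vectors generate $\Lambda$.

\emph{The running time.} All ideals and field elements involved have $Z^{O(1)}$ bits. We draw the real coordinates of $\mathbf a$ to $Z$ binary places. This reproduces the exact procedure unless some $x_i$ is within $O(2^{-Z})$ of an integer, or of $\log|\alpha|_{w_i}$ for a candidate $\alpha$ drawn from the parallelepiped. The candidates depend only on $\fA$ and the $\lfloor x_i\rfloor$, so this has probability $O(2^{-Z})$ for each candidate. (When $r=0$ there are no real coordinates, and we only compare rational numbers.)

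In Step 3, the Hermite normal form of the matrix of valuations gives $h$, the index of the projection of $\Lambda$ in $\ZZ^\Sigma$. It also gives generators of the unit lattice $\Lambda\cap\RR^r$, as integer combinations of the $\Log\alpha$ with coefficients of $Z^{O(1)}$ bits. The $r\times r$ minors of these generators, of which there are $Z^{O(1)}$, are integer multiples of $\Reg$. The multipliers have greatest common divisor $1$, and they have $Z^{O(1)}$ bits because $\Reg\gg1$. We compute the minors to $Z^{O(1)}$ digits and recover their ratios exactly by continued fractions. This determines the multipliers up to sign, and hence $\Reg$.
\end{proof}

\subsection*{The remaining fields}

The next lemma is a form of Linnik's argument for the least quadratic nonresidue; compare \cite[\S7.4]{IK}.

\begin{lemma}\label{L:bad}
At most $\cL$ quadratic extensions $E/F$ with $|d_E|\le P^2$ are not good.
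\end{lemma}

\begin{proof}
Let $\chi_1,\dots,\chi_b$ be the characters of these extensions, and let $\Pi\sim Z/\log Z$ be the number of primes of $F$ of norm at most $Z$. A prime of $F$ which is not inert in $E$ lies below a prime of the same norm. Hence $\sum_{\N\fq\le Z}\chi_i(\fq)\le-\Pi/2$ for each $i$.

Fix an even integer $j$, depending only on $\eta$, with $X_1=Z^j\ge P^6$. The $j$th power of the sum above is $\sum_{\N\fm\le X_1}c(\fm)\chi_i(\fm)$, where the $c(\fm)$ do not depend on $i$ and $\sum_\fm c(\fm)^2\le j!\,\Pi^j$. Summing over $i$ and applying the Cauchy--Schwarz inequality, we find
\[ b^2\Pi^j\ll\sum_{i,i'}\sum_\fm\chi_i(\fm)\chi_{i'}(\fm)\exp(-\N\fm/X_1). \]
The inner sum is $O(X_1)$ if $i=i'$. Otherwise $\chi_i\chi_{i'}$ is a nonprincipal character to a modulus of norm at most $P^4$. Its $L$-function is entire, and by the convexity bound it is $O(P^2|s|^d)$ on the line $\operatorname{Re}s=1/2$. By Mellin inversion the inner sum is then $O(P^2X_1^{1/2})=O(X_1/P)$. Since $\Pi^j\ge X_1/\cL$, we obtain $b^2/\cL\ll b+b^2/P$, and the lemma follows.
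\end{proof}

\begin{lemma}\label{L:slow}
For any $E$ as above, with character $\chi$, the value $L(1,\chi)$ can be computed accurately, with high probability, in time $|d_E|^{1/2}Z^{O(1)}$.
\end{lemma}

\begin{proof}
We use the approximate functional equation \cite[\S5.2]{IK}. The completed function $\xi(s)=|d_E/d_F|^{s/2}L_\infty(s,\chi)L(s,\chi)$ is entire and satisfies $\xi(s)=\xi(1-s)$. So
\[ \xi(1)=\frac1{2\pi i}\int_{(2)}\bigl(\xi(1+z)+\xi(z)\bigr)e^{z^2}\frac{dz}z . \]
Expand the Dirichlet series. Moving the contour far to the right shows that the ideals of norm greater than $|d_E|^{1/2}Z$ contribute less than any fixed power of $1/P$. For each remaining ideal we need a value of $\chi$ and the integral of an explicit function which is analytic in a strip and has Gaussian decay. The trapezoidal rule computes this integral accurately in time polynomial in $\log P$.
\end{proof}

\begin{remark}
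Zero-free half-planes for Dedekind zeta functions have recently been announced; see \cite{FSW} and the references there. They would show that every $E$ is good when $P$ is large. We do not use them.
\end{remark}

\section{Computing Hecke eigenvalues}\label{S:algorithm}

We can now evaluate the geometric side of the trace formula.

\begin{prop}\label{P:J}
For admissible $\fb$ with $\N\fa\le PZ^{O(1)}$, the number $J(\fb)/c_0$ can be computed accurately, with high probability, in time $\N\fa^{1/2}Z^{O(1)}$.
\end{prop}

\begin{proof}
We evaluate the sum in Proposition \ref{P:geometric} over the list of Lemma \ref{L:list}. For each pair we compute $I(t,\delta)$ by Proposition \ref{P:orbital}. We then compute the ring of integers of $E=F(\sqrt D)$ and test whether $E$ is good. If it is, Proposition \ref{P:class} and the class number formula give $L(1,\chi_D)$ in time $Z^{O(1)}$.

For the other fields we keep a table. We test whether $E$ is already in the table by testing whether $D/D'$ is a square in $F$ for each entry $D'$. If it is not, we compute $L(1,\chi_D)$ by Lemma \ref{L:slow} and store it. By Lemma \ref{L:bad} the table has at most $\cL$ entries, and by \eqref{E:disc} each costs $\N\fa^{1/2}Z^{O(1)}$.

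The number of terms and the size of each factor are at most $P^C$. So the total error and the total probability of failure can be made smaller than any fixed power of $1/P$.
\end{proof}

We choose the parameters in the following order. The representation $\pi$ determines $S$, and hence all the exponents in $Z^{O(1)}$. Given $\eps$, we choose $\eta$ so small that \eqref{E:disc} holds, that $2Z_1^4\le P$, and that the factor $Z^{O(1)}$ in the running time below is at most $P^\eps$. Given $A$, we then put $M=(A+6)/\eta$ and take $R$ and $\phi$ from Proposition \ref{P:isolate}. These are built into the algorithm, together with a table of answers for the finitely many inputs for which $P$ is too small for our estimates.

\begin{alg}\label{A:main}
Given $P$ and a prime $\fp$ with $\N\fp\le P$, this algorithm approximates $\lambda(\fp)$.
\begin{enumerate}
\item Compute $k$, $Z$ and $Z_1$. Put $x=Z_1^4$ if $\N\fp\le Z_1^3$, and $x=Z_1$ otherwise.
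\item For every prime $\fq$ with $x<\N\fq\le2x$, compute a number $\widetilde J(\fq)$ within $P^{-A-2}$ of $J(\fq)/c_0$. Select a prime $\fq$ for which $|\widetilde J(\fq)|$ is largest.
\item Compute a number $\widetilde J(\fp\fq)$ within $P^{-A-2}$ of $J(\fp\fq)/c_0$.
\item Return $\N\fp^{-1/2}\,\widetilde J(\fp\fq)/\widetilde J(\fq)$, rounded to within $P^{-A-1}$.
\end{enumerate}
\end{alg}

\begin{proof}[Proof of Theorem \ref{T:main}]
For large $P$, each prime $\fq$ in Step 2 lies outside $S$ and has norm greater than $Z_1$. By the choice of $x$, one of $\N\fp$ and $\N\fq$ exceeds $Z_1$ times the other. So $\fq$ and $\fp\fq$ are admissible, whether or not $\fp\in S$, and their norms are at most $P^2$. There are $Z^{O(1)}$ primes in Step 2, each of norm $Z^{O(1)}$. By Proposition \ref{P:J}, the running time is $\N\fp^{1/2}Z^{O(1)}=O(\N\fp^{1/2}P^\eps)$, and we can arrange that all the approximations are correct with probability at least $1-P^{-A}$. (If a random step fails, we stop at the time bound.)

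Suppose that they are correct. We have $P^4Z^{-M}\ll P^{-A-2}$ and $\Theta\ge1$. So by Proposition \ref{P:spectral},
\begin{equation}\label{E:final}
\widetilde J(\fb)=\frac{\Theta}{c_0}\bigl(a(\fb)+O(P^{-A-2})\bigr)
\end{equation}
for every $\fb$ in Steps 2 and 3, with the same $\Theta$.

To see that the denominator in Step 4 is not small, we use the prime number theorem for Rankin--Selberg $L$-functions,
\[ \sum_{\N\fq\le x}|\lambda(\fq)|^2\log\N\fq\sim x . \]
This follows from the Wiener--Ikehara theorem, since $L(s,\pi\times\widetilde\pi)$ has a simple pole at $s=1$ and no other poles or zeros on the line $\operatorname{Re}s=1$ \cite{JS,Shahidi}; the higher prime powers are negligible because the Satake parameters at $\fq$ are at most $\N\fq^{7/64}$ \cite{BB}. Thus for large $P$ some prime in Step 2 has $|\lambda(\fq)|\ge1/2$, and so $|a(\fq)|\ge2$. By \eqref{E:final}, the selected prime has $|a(\fq)|\ge1$. Since $a(\fp\fq)=a(\fp)a(\fq)$ and $|a(\fp)|\le2P$, we conclude that
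\[ \frac{\widetilde J(\fp\fq)}{\widetilde J(\fq)}=\frac{a(\fp)a(\fq)+O(P^{-A-2})}{a(\fq)+O(P^{-A-2})}=a(\fp)+O(P^{-A-1}). \]
By \eqref{E:ab}, the output is within $P^{-A}$ of $\lambda(\fp)$ when $P$ is large.
\end{proof}

\subsection*{Composite ideals}

We now deduce the theorem in the introduction. Put $P=\N\fm$ and factor $\fm$. The function $\lambda$ is multiplicative and satisfies
\[ \lambda(\fp^{j+1})=\lambda(\fp)\lambda(\fp^j)-\omega(\fp)\lambda(\fp^{j-1}), \]
where $\omega(\fp)=0$ for $\fp\mid\fN$. Errors in the numbers $\lambda(\fp)$ and $\omega(\fp)$ for $\fp\mid\fm$ are magnified in $\lambda(\fm)$ by at most a fixed power of $P$. We compute the $O(\log P)$ numbers $\lambda(\fp)$ by Theorem \ref{T:main}, with a larger $A$ and a smaller $\eps$.

The values $\omega(\fp)$ can be computed in polynomial time. Indeed, $\omega_\infty$ is trivial on $A^+$ and on a subgroup of finite index in $\ZZ_F^\times$. Its continuous parameters therefore solve a fixed nonsingular linear system whose entries are integers and real or imaginary parts of logarithms of algebraic numbers. This lets us evaluate $\omega$ on principal ideals prime to $\fN$. Using Lemma \ref{L:lattice}, we write $\fp=\alpha\fc$ with $\fc$ in a fixed set of class representatives prime to $\fN$, and $\omega(\fc)$ is a fixed root of a value on a principal ideal. This completes the proof. \qed

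\subsection*{Exact eigenvalues}

\begin{proof}[Proof of Corollary \ref{C:exact}]
By the Jacquet--Langlands correspondence \cite{JL}, we have $a_\fp=\N\fp^{1/2}\lambda(\fp)$ for a cuspidal representation $\pi$ of $G(\Ad)$ which is cohomological with trivial coefficients. Its central character has finite order, and so is trivial on $A^+$. The Hecke operators preserve the image of integral cohomology, so the $a_\fp$ lie in the ring of integers of a number field $K\subset\CC$. For each embedding $\sigma:K\to\CC$, the system $(\sigma a_\fp)_\fp$ belongs to another such cuspidal representation \cite[Th\'eor\`eme 3.13]{Clozel}. We apply Theorem \ref{T:main} to each of these finitely many representations, with $P=\N\fp$ and with $A+2$ in place of $A$. This gives every $\sigma a_\fp$ within $P^{-1}$. For large $P$, solving a fixed linear system and rounding gives the coordinates of $a_\fp$ in an integral basis of $K$.
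\end{proof}

\subsection*{Comments}

The exponent $1/2$ comes from the number of traces $t$, as it does in the algorithm of Charles. To lower it along these lines one would have to evaluate the sum in Proposition \ref{P:geometric} without visiting every term. Whether the eigenvalues of a general Maass form can be computed in time polynomial in $\log p$ remains open.

Unlike Vishe's algorithm, ours is randomized, does not certify its output, and needs Hecke operators, so it does not apply to noncongruence groups. It also gives no information about torsion classes in cohomology which do not lift to characteristic zero. Finally, the result is asymptotic. For each $\pi$ we have proved that a suitable function $\phi$ exists, but we have not given a procedure for finding it or bounded the implied constants, and we have not implemented the algorithm.

\begin{thebibliography}{99}

\bibitem{BLZZ} R. Beuzart-Plessis, Y. Liu, W. Zhang, and X. Zhu, \emph{Isolation of cuspidal spectrum, with application to the Gan--Gross--Prasad conjecture}, Ann. of Math. (2) \textbf{194} (2021), 519--584; arXiv:1912.07169.

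\bibitem{BB} V. Blomer and F. Brumley, \emph{On the Ramanujan conjecture over number fields}, Ann. of Math. (2) \textbf{174} (2011), 581--605.

\bibitem{dBPW} K. de Boer, A. Pellet-Mary, and B. Wesolowski, \emph{Rigorous methods for computational number theory}, arXiv:2512.01588.

\bibitem{BS} A. R. Booker and A. Str\"ombergsson, \emph{Numerical computations with the trace formula and the Selberg eigenvalue conjecture}, J. Reine Angew. Math. \textbf{607} (2007), 113--161.

\bibitem{BSV} A. R. Booker, A. Str\"ombergsson, and A. Venkatesh, \emph{Effective computation of Maass cusp forms}, Int. Math. Res. Not. (2006), Art. ID 71281.

\bibitem{Bruin} P. Bruin, \emph{Computing coefficients of modular forms}, Publ. Math. Besan\c{c}on (2011), 19--36.

\bibitem{Buchmann} J. Buchmann, \emph{A subexponential algorithm for the determination of class groups and regulators of algebraic number fields}, S\'eminaire de Th\'eorie des Nombres, Paris 1988--1989, Progr. Math., vol. 91, Birkh\"auser, 1990, 27--41.

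\bibitem{Casselman} W. Casselman, \emph{On some results of Atkin and Lehner}, Math. Ann. \textbf{201} (1973), 301--314.

\bibitem{Charles} D. X. Charles, \emph{Computing the Ramanujan tau function}, Ramanujan J. \textbf{11} (2006), 221--224.

\bibitem{Clozel} L. Clozel, \emph{Motifs et formes automorphes: applications du principe de fonctorialit\'e}, Automorphic forms, Shimura varieties, and $L$-functions, vol. I, Academic Press, 1990, 77--159.

\bibitem{Cremona} J. E. Cremona, \emph{Hyperbolic tessellations, modular symbols, and elliptic curves over complex quadratic fields}, Compositio Math. \textbf{51} (1984), 275--324.

\bibitem{DKV} P. Deligne, D. Kazhdan, and M.-F. Vign\'eras, \emph{Repr\'esentations des alg\`ebres centrales simples $p$-adiques}, Repr\'esentations des groupes r\'eductifs sur un corps local, Hermann, 1984, 33--117.

\bibitem{Dixon} J. D. Dixon, \emph{Asymptotically fast factorization of integers}, Math. Comp. \textbf{36} (1981), 255--260.

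\bibitem{EC} B. Edixhoven and J.-M. Couveignes (eds.), \emph{Computational aspects of modular forms and Galois representations}, Ann. of Math. Stud., vol. 176, Princeton Univ. Press, 2011.

\bibitem{FSW} C. Frei, E. Sofos, and M. Widmer, \emph{Some applications of the quasi-Riemann hypothesis to class groups and small generators of number fields}, arXiv:2610.18491.

\bibitem{FLN} E. Frenkel, R. Langlands, and B. C. Ng\^o, \emph{Formule des traces et fonctorialit\'e: le d\'ebut d'un programme}, Ann. Sci. Math. Qu\'ebec \textbf{34} (2010), 199--243.

\bibitem{GV} M. Greenberg and J. Voight, \emph{Computing systems of Hecke eigenvalues associated to Hilbert modular forms}, Math. Comp. \textbf{80} (2011), 1071--1092.

\bibitem{HM} J. L. Hafner and K. S. McCurley, \emph{A rigorous subexponential algorithm for computation of class groups}, J. Amer. Math. Soc. \textbf{2} (1989), 837--850.

\bibitem{IK} H. Iwaniec and E. Kowalski, \emph{Analytic number theory}, Amer. Math. Soc. Colloq. Publ., vol. 53, 2004.

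\bibitem{JL} H. Jacquet and R. P. Langlands, \emph{Automorphic forms on $\GL(2)$}, Lecture Notes in Math., vol. 114, Springer, 1970.

\bibitem{JS} H. Jacquet and J. A. Shalika, \emph{On Euler products and the classification of automorphic forms II}, Amer. J. Math. \textbf{103} (1981), 777--815.

\bibitem{Lenstra} H. W. Lenstra, Jr., \emph{Algorithms in algebraic number theory}, Bull. Amer. Math. Soc. \textbf{26} (1992), 211--244.

\bibitem{LV} E. Lindenstrauss and A. Venkatesh, \emph{Existence and Weyl's law for spherical cusp forms}, Geom. Funct. Anal. \textbf{17} (2007), 220--251.

\bibitem{MW} C. M{\oe}glin and J.-L. Waldspurger, \emph{Spectral decomposition and Eisenstein series}, Cambridge Tracts in Math., vol. 113, Cambridge Univ. Press, 1995.

\bibitem{Page} A. Page, \emph{Computing arithmetic Kleinian groups}, Math. Comp. \textbf{84} (2015), 2361--2390.

\bibitem{Schoof} R. Schoof, \emph{Elliptic curves over finite fields and the computation of square roots mod $p$}, Math. Comp. \textbf{44} (1985), 483--494.

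\bibitem{SchoofArakelov} R. Schoof, \emph{Computing Arakelov class groups}, Algorithmic number theory, MSRI Publ., vol. 44, Cambridge Univ. Press, 2008, 447--495.

\bibitem{SH} A. Seymour-Howell, \emph{Rigorous computation of Maass cusp forms of squarefree level}, Res. Number Theory \textbf{8} (2022); arXiv:2201.08760.

\bibitem{Shahidi} F. Shahidi, \emph{On certain $L$-functions}, Amer. J. Math. \textbf{103} (1981), 297--355.

\bibitem{Tate} J. Tate, \emph{Fourier analysis in number fields and Hecke's zeta-functions}, Algebraic number theory (J. W. S. Cassels and A. Fr\"ohlich, eds.), Academic Press, 1967, 305--347.

\bibitem{Vishe} P. Vishe, \emph{Rapid computation of $L$-functions for modular forms}, Int. Math. Res. Not. (2013), 1624--1656; arXiv:1108.4887.

\end{thebibliography}

\end{document}
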